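# Sums of eight cubes and the Gale transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranestad and Schreyer identified the variety of presentations of a general cubic form in five variables as a sum of 8 cubes with the variety of lines on a linear section of the spinor variety. They deduced that it is a smooth Fano 5-fold of index 1 and degree 660. We give a short proof of this theorem. The Gale transform of the summands, a set of 8 points in the plane, yields both the linear section and the lines on it. No syzygies or machine computations are needed.

0. Introduction
1. Spinors and isotropic planes
2. Lines and schemes of length 8
3. Eight points in the plane and the general cubic threefold
4. Identification of $VSP(F,8)$
5. Index and degree

References

## 0. Introduction

**0.1** Let $V$ be the space of linear forms on $\mathbf P^n$, and let $F\subset\mathbf P^n$ be the hypersurface defined by $f\in S^dV$. A presentation
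$$f=\lambda_1l_1^d+\dots+\lambda_sl_s^d$$
with distinct $[l_i]\in\mathbf P(V)$ gives a point of $Hilb_s(\mathbf P(V))$. The closure of the set of these points is the variety of sums of powers $VSP(F,s)$. For cubics in five variables, counting constants suggests that 7 summands suffice. This is one of the classical cases where the count fails.

**0.2 Theorem** (cf. [Alexander, Hirschowitz 1995]). *A general cubic form in five variables is a sum of 8 cubes of linear forms, and is not a sum of 7.*

Plane quartics are another such case, and there the variety of sums of 6 powers is a Fano 3-fold of genus 12 [Mukai 1992]. Our subject is the counterpart for cubic threefolds.

**0.3 Theorem** [Ranestad, Schreyer 2000]. *For a general cubic $F\subset\mathbf P^4$ there is a $\mathbf P^{10}\subset\mathbf P^{15}$ meeting the 10-dimensional spinor variety in a 5-fold $Y$ whose variety of lines is isomorphic to $VSP(F,8)$. This variety is a smooth Fano 5-fold of index 1 and anticanonical degree 660.*

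**0.4** We keep the setting of Ranestad and Schreyer. The space $V$ is placed in a half spin representation so that the ten quadrics defining the spinor variety become apolar to $f$. These quadrics map $\mathbf P(V)$ into a quadric in $\mathbf P^9$. Lines on $Y$ correspond to certain planes in this quadric, and the preimages of the planes are the presentations of $f$.

The original proof, which is the only one we know of, reaches the general cubic by a dimension count. That count rests on the uniqueness of a quadratic relation among the apolar quadrics, proved by means of elliptic quintic scrolls. The preimages of points, lines, conics and planes are worked out in coordinates, and a case analysis excludes excess intersection. The degree comes from presentations of two cohomology rings.

Here we write down the embedding of $V$ directly from one presentation of $f$ (section 3). Every other general presentation then gives a line on $Y$, because 8 general points in the plane lie on no conic (section 4). Excess intersection is excluded by the inequality $27+27<55$ (section 2), and a symmetry reduces the degree to $5\cdot84+4\cdot60$ (section 5).

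**0.5** No statement of [Ranestad, Schreyer 2000] is assumed, but we take several ideas from it besides the setting. These are the linearity of the fibers of the quadratic map, the reduction of finiteness to the absence of lines, and the use of a rank 2 bundle and a flag variety to study the lines on $Y$.

The condition on lines in the proof of (2.3) defines the spinor quadratic line complex of [Kuznetsov 2018], see also [Liu, Manivel 2025, section 3]. For the Gale transform and its history see [Eisenbud, Popescu 2000]. It is known that the Gale transform of 8 general points in the plane is given by the conics through the ninth base point of their pencil of cubics, see [Iwasaki 2025, Proposition 3.14]. Our construction lifts this system of conics to the space of spinors.

**0.6 Notation.** We work over an algebraically closed field $\mathbf C$ of characteristic 0. Projective spaces and Grassmannians parametrize subspaces. A quadratic map $\gamma$ from $V$ to a vector space is **apolar** to $f=\sum\lambda_il_i^3$ if
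$$\sum\lambda_i\,l_i\otimes\gamma(l_i)=0.$$
The left side is the contraction of $f$ with $\gamma$, so it does not depend on the presentation.

## 1. Spinors and isotropic planes

**1.1** Let $E$ have basis $e_1,\dots,e_5$, and write $e_{ij}=e_i\wedge e_j$ and so on. Give $W=E\oplus E^*$ the quadratic form $q(v,\xi)=\xi(v)$. The half spin representations of $\mathrm{Spin}(W)$ are
$$\Delta=\Lambda^{ev}E,\qquad \Delta'=\Lambda^{odd}E.$$
They are dual to each other under the wedge pairing into $\Lambda^5E$, taken with signs depending on the degree. Clifford multiplication $(v,\xi)\cdot s=v\wedge s+\iota_\xi s$ is equivariant and satisfies $w\cdot(w\cdot s)=q(w)s$. So the annihilator in $W$ of a nonzero spinor is isotropic. The spinor is *pure* if its annihilator has dimension 5. Pure spinors form the spinor varieties $\mathbf S\subset\mathbf P(\Delta)$ and $\mathbf S'\subset\mathbf P(\Delta')$.

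We use the following standard facts, cf. [Chevalley 1954], [Igusa 1970], [Mukai 1995], [Kuznetsov 2018].

(a) Taking annihilators identifies $\mathbf S$ and $\mathbf S'$ with the two families of isotropic 5-spaces in $W$. Both are smooth and irreducible, of dimension 10 and degree 12. If $B$ is the bundle of annihilators on $\mathbf S'$ and $h$ is the hyperplane class, then $c_1(B^*)=2h$.

(b) $\mathrm{Spin}(W)$ is transitive on $\mathbf P(\Delta)\setminus\mathbf S$.

(c) For $\eta\in\Lambda^4E$ define $\eta^*\in E^*$ by $v\wedge\eta=\eta^*(v)e_{12345}$. The quadratic map $\gamma:\Delta\to W$ given by
$$\gamma(s_0+s_2+s_4)=\bigl(\iota_{s_4^*}s_2,\ (\tfrac12s_2\wedge s_2-s_0s_4)^*\bigr),\qquad s_i\in\Lambda^iE,$$
is equivariant. Its ten components are linearly independent and generate the ideal of $\mathbf S$.

(d) The variety $G$ of isotropic 3-spaces $U\subset W$ is homogeneous, with Picard group $\mathbf Z$. The odd spinors annihilated by $U$ form a 2-space $L_U$, and $U\mapsto\mathbf P(L_U)$ identifies $G$ with the Hilbert scheme of lines on $\mathbf S'$.

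**1.2 Lemma.** *If $[s]\in\mathbf P(\Delta)\setminus\mathbf S$, then $\gamma(s)$ is nonzero and spans the annihilator of $s$.*

*Proof.* The spinor $s=1+e_{1234}$ has annihilator $\mathbf Ce_5^*$, and $\gamma(s)=-e_5^*$. Now apply (b) and (c). $\square$

**1.3** For $U\in G$ put $\Delta_U=\{s\in\Delta\mid\Lambda^3U\cdot s=0\}$. This space contains every even spinor that is annihilated by some nonzero vector of $U$.

By homogeneity we may compute with $U=\langle e_1,e_2,e_3\rangle$. Then
$$L_U=\langle e_{123},e_{12345}\rangle=\Lambda^3U\cdot\Delta,\qquad \Delta_U=L_U^\perp,\qquad\dim\Delta_U=14.$$
Identify $\Lambda^2U$ with $U^*$ by $u\wedge n=\langle n,u\rangle e_{123}$. An element of $\Delta_U$ has the form
$$s=m_1\wedge e_4+m_2\wedge e_5+n_1+n_2\wedge e_{45}+c_1e_{1235}-c_2e_{1234}$$
with $m_j\in U$, $n_j\in U^*$ and $c_j\in\mathbf C$. We write $s=(m_1,m_2,n_1,n_2,c_1,c_2)$. For $u\in U$ we have
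$$u\cdot s=u\wedge m_1\wedge e_4+u\wedge m_2\wedge e_5+\langle n_1,u\rangle e_{123}+\langle n_2,u\rangle e_{12345}.\tag{1.3.1}$$
Since $s_4^*=n_2-c_1e_4^*-c_2e_5^*$, the coordinates of $\gamma(s)$ along $e_1,e_2,e_3$ form the vector
$$n_1\times n_2+c_1m_1+c_2m_2\in U,\tag{1.3.2}$$
where $\times$ is the cross product.

**1.4** Let $\mathcal U$ and $L$ be the bundles on $G$ with fibers $U$ and $L_U$, and let $H=c_1(\mathcal U^*)$ be the Plücker class. As $G$ is the zero locus of a regular section of $S^2\mathcal U^*$ on $Gr(3,10)$, we have $\dim G=15$ and $K_G=-6H$. Clifford multiplication gives
$$L_U\cong\Lambda^3U\otimes(\Delta/\Delta_U)=\Lambda^3U\otimes L_U^*,$$
so $c_1(L^*)=H$.

The universal line $\Phi=\mathbf P(L)$ consists of the pairs $(U,[t])\in G\times\mathbf S'$ with $U\subset B_t$. Hence its projection $p:\Phi\to\mathbf S'$ is the Grassmann bundle $Gr(3,B)$.

## 2. Lines and schemes of length 8

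**2.0** For a 5-dimensional subspace $V\subset\Delta$ put
$$Y=\mathbf S'\cap\mathbf P(V^\perp),\qquad M=\{U\in G\mid V\subset\Delta_U\}.$$
Since $V\subset\Delta_U$ means $L_U\subset V^\perp$, the scheme $M$ is the scheme of lines on $Y$. It is the zero scheme of the five sections of $L^*$ given by a basis of $V$. In this section we embed $M$ in $Hilb_8(\mathbf P(V))$.

**2.1 Lemma.** *$M$ is nonempty and connected. For general $V$, both $Y$ and $M$ are smooth of dimension 5.*

*Proof.* The intersection of an irreducible projective variety with fewer hyperplanes than its dimension is nonempty and connected [Lazarsfeld 2004, section 3.3]. This applies to $Y$.

For $[t]\in Y$, the line bundle $L/\mathbf Ct$ on $p^{-1}[t]=Gr(3,5)$ has class $-H$. So the lines on $Y$ through $[t]$ form the intersection of this 6-fold with five hyperplanes. Thus $\mathbf P(L|_M)\to Y$ is proper and surjective with connected fibers, and $M$ is nonempty and connected.

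The last assertion is Bertini's theorem, because $L^*$ is generated by $\Delta$. $\square$

**2.2** Suppose that $\mathbf P(V)\cap\mathbf S=\emptyset$, as holds for general $V$. Then $\gamma$ defines a morphism $\gamma_V:\mathbf P(V)\to\mathbf P(W)$, which is finite because $\gamma_V^*\mathcal O(1)=\mathcal O(2)$. By (1.2), Clifford multiplication $W\otimes\mathcal O\to\Delta'\otimes\mathcal O(1)$ has constant rank on $\mathbf P(V)$, with kernel spanned by $\gamma$. Therefore, as schemes,
$$\text{graph of }\gamma_V=\{([s],[w])\in\mathbf P(V)\times\mathbf P(W)\mid w\cdot s=0\}.\tag{2.2.1}$$
These equations are bilinear. So the nonempty fibers of $\gamma_V$ are finite linear spaces, that is, reduced points. It follows that $\gamma_V$ is a closed embedding. For $U\in M$ put
$$\Gamma_U=\gamma_V^{-1}(\mathbf P(U)).$$

**2.3 Lemma.** *For general $V$, the scheme $\Gamma_U$ is finite for every $U\in M$.*

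*Proof.* Suppose that $\Gamma_U$ contains an integral curve $C$. Then $\gamma_V$ embeds $C$ as a plane curve, so $h^0(\mathcal O_C(2))\le3$. Four points which are not all collinear impose independent conditions on quadrics. Hence $C$ is a line, and its image is a conic spanning $\mathbf P(U)$.

Now consider all lines $C\subset\mathbf P(\Delta)\setminus\mathbf S$ whose image spans an isotropic plane $\mathbf P(U_C)$. The values of $\gamma$ span $W$, so $\gamma(s)$ and $\gamma(s')$ are not orthogonal for general $s,s'$. These lines therefore depend on at most $\dim Gr(2,16)-1=27$ parameters. For each of them, the spaces $V$ with $C\subset\mathbf P(V)\subset\mathbf P(\Delta_{U_C})$ form a $Gr(3,12)$, of dimension 27. Since $27+27<55=\dim Gr(5,16)$, a general $V$ is not among them. $\square$

Call $V$ **admissible** if $\mathbf P(V)\cap\mathbf S=\emptyset$, if $Y$ and $M$ are smooth of dimension 5, and if $\Gamma_U$ is finite for all $U\in M$. A general $V$ is admissible, and admissibility is invariant under $\mathrm{Spin}(W)$.

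**2.4 Proposition.** *If $V$ is admissible, then $U\mapsto\Gamma_U$ is a closed embedding $M\to Hilb_8(\mathbf P(V))$.*

*Proof.* By (2.2.1), the family $\Gamma\subset\mathbf P(V)\times M$ of the $\Gamma_U$ is isomorphic to the subscheme $u\cdot s=0$ of $\mathbf P(V)\times\mathbf P(\mathcal U|_M)$. By (1.3.1), the spaces $u\cdot\Delta_U$ form a rank 6 subbundle $N$ of $\Delta'\otimes\mathcal O$ on $\mathbf P(\mathcal U)$. So $\Gamma$ is the zero scheme of a section of $N(1,1)$ on a smooth family of 6-folds over $M$. Its fibers are finite, hence $\pi:\Gamma\to M$ is finite and flat.

Let $a,b$ be the hyperplane classes on $\mathbf P(V)\times\mathbf P(U)$, and let $\mathcal Q$ be the rank 2 quotient bundle on $\mathbf P(U)$. By (1.3.1), $N(1,1)$ restricts to $\mathcal Q(a)^{\oplus2}\oplus\mathcal O(a+b)^{\oplus2}$. The length of $\Gamma_U$ is therefore
$$\int_{\mathbf P^4\times\mathbf P^2}(a^2+ab+b^2)^2(a+b)^2=1+4+3=8.$$

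The scheme $\gamma_V(\Gamma_U)$ lies on no line $\ell\subset\mathbf P(U)$. Otherwise (2.2.1) would exhibit $\Gamma_U$ as a finite linear section of the Segre variety $\mathbf P(V)\times\ell$. Five general hyperplanes through that linear space would cut out a finite scheme containing $\Gamma_U$, of length $\deg(\mathbf P^4\times\mathbf P^1)=5<8$.

Consequently $\mathcal U^*\to\pi_*\mathcal O_\Gamma(2)$ is injective on every fiber. So after any base change $T\to M$, the kernel of the map
$$W^*\otimes\mathcal O_T\to\pi_*\mathcal O_{\Gamma_T}(2)$$
defined by $\gamma$ is the annihilator of $\mathcal U_T$. The subscheme $\Gamma_T$ thus determines $T\to M$. This shows that $M\to Hilb_8(\mathbf P(V))$ is a proper monomorphism, hence a closed embedding. $\square$

## 3. Eight points in the plane and the general cubic threefold

**3.0** Let $l_1,\dots,l_8$ span a 5-dimensional space. Write a basis of their linear relations as the rows of a $3\times8$ matrix. Its columns $u_1,\dots,u_8\in\mathbf C^3$ are a **Gale transform** of the $l_i$. For vectors $w_i$ in any vector space, the definition gives
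$$\sum l_i\otimes w_i=0\iff w_i=\kappa(u_i)\text{ for all }i,\text{ for some linear map }\kappa.\tag{3.0.1}$$
Every $3\times8$ matrix of rank 3 arises in this way. So general $l_i$, with a general basis of relations, give general $u_i$.

**3.1 Proposition.** *Let $f$ be a general cubic form in five variables. Then the space of linear forms can be identified with an admissible $V\subset\Delta$ in such a way that $\gamma|_V$ is apolar to $f$.*

The proof follows a construction and a lemma.

**3.2** Fix $U=\mathbf C^3$ as in (1.3). Let $\Omega\subset U^8$ be the set of tuples $u=(u_1,\dots,u_8)$ representing eight of the nine points of a transversal intersection of two plane cubics. By the Cayley–Bacharach theorem, the values of cubics at nine such points satisfy exactly one linear relation, and all its coefficients are nonzero (cf. [Eisenbud, Green, Harris 1996]).

In particular the cubics through the $u_i$ form a pencil, $\Omega$ is open, and $u$ determines the ninth point $o$. Moreover there are nonzero numbers $\mu_1=1,\mu_2,\dots,\mu_8$, depending only on $u$, such that
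$$\sum\mu_i\,g(u_i)=0\quad\text{for every cubic form }g\text{ vanishing at }o.\tag{3.2.1}$$

Let $X$ be the variety of the following data:

- a tuple $u\in\Omega$, and a basis $x,y$ of the linear forms vanishing at $o$;
- quadratic maps $n_1,n_2:U\to U^*$ vanishing at $o$, such that the cubics $g_j(v)=\langle n_j(v),v\rangle$ vanish at all the $u_i$;
- quadratic forms $c_1,c_2$ on $U$ vanishing at $o$.

Every cubic through $o$ has the form $\langle n(v),v\rangle$ with $n$ vanishing at $o$. So $X$ is open in a vector bundle over $\Omega$, and is irreducible. To a point of $X$ we attach the quadratic map
$$\sigma:U\to\Delta_U,\qquad \sigma(v)=\bigl(x(v)v,\ y(v)v,\ n_1(v),\ n_2(v),\ c_1(v),\ c_2(v)\bigr).$$
Its coordinates are conics through $o$, and the first six span the 5-dimensional space of all such conics. Hence the values of $\sigma$ span a 5-dimensional space $V\subset\Delta_U$, whose linear forms correspond to the conics through $o$.

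By (1.3.1) we have $u_i\cdot\sigma(u_i)=0$. Both $n_1(u_i)$ and $n_2(u_i)$ are orthogonal to $u_i$, so $n_1(u_i)\times n_2(u_i)=\nu_iu_i$ for a scalar $\nu_i$. For $s=\sigma(u_i)$, the vector (1.3.2) is therefore $t_iu_i$, where
$$t_i=\nu_i+(xc_1+yc_2)(u_i).\tag{3.2.2}$$

**3.3 Lemma.** *(i) For a general point of $X$, the space $V$ is admissible.*

*(ii) The map $(u,t):X\to\Omega\times\mathbf C^8$ is dominant.*

*Proof.* (i) There is a $\mathrm{Spin}(W)$-invariant dense open set of admissible spaces. Each of them lies in some $\Delta_{U'}$ by (2.1), and $G$ is homogeneous. So a general $V\subset\Delta_U$ is admissible, and it suffices to show that a general $V\subset\Delta_U$ comes from $X$.

The coordinates $(m_1,m_2)$ map such a $V$ isomorphically onto a hyperplane $y(m_1)=x(m_2)$ of $U\oplus U$, where $x,y$ are independent linear forms. Let $o$ be their common zero. The hyperplane is spanned by the vectors $(x(v)v,y(v)v)$. The remaining coordinates $n_j,c_j$ are general linear functions on it, so they become general quadratic maps in $v$ vanishing at $o$. Then $g_1,g_2$ are general cubics through $o$. They meet transversally in $o$ and eight further points, which supply the tuple $u$.

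(ii) For fixed $(u,x,y,n_2)$, the vector $t\in\mathbf C^8$ is a linear function of $(n_1,c_1,c_2)$. Surjectivity of this linear map is an open condition on $(u,x,y,n_2)$, so one example suffices.

Use coordinates $x,y,z$ on $U$, and take
$$n_1=(x^2,0,-xz),\qquad n_2=(0,y^2,-yz).$$
The cubics $g_1=x^3-xz^2$ and $g_2=y^3-yz^2$ meet in the grid $\{0,\pm1\}^2$ of the plane $z=1$. Let $o$ be its center and let the $u_i$ be the other eight points. The last coordinate of $n_1\times n_2$ shows that $\nu=x^2y^2$. The terms $xc_1+yc_2$ give
$$x^2,\quad xy,\quad y^2,\quad x^2y,\quad xy^2,\quad x^3=x,\quad y^3=y$$
as functions on the grid. Together these are the eight monomials $x^\alpha y^\beta\ne1$ with $\alpha,\beta\le2$. They form a basis of the functions on the grid that vanish at $o$. $\square$

**3.4** *Proof of (3.1).* By (0.2) we may take $f=\sum\lambda_il_i^3$ with general $l_i$ and $\lambda_i$, and choose a Gale transform $u$ so that $(u,\lambda)$ is general in $\Omega\times\mathbf C^8$. By (3.3) there is a point of $X$ over $u$ with $V$ admissible and
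$$t_i=1/(\lambda_i\mu_i^2),\qquad i=1,\dots,8.$$

Put $p_i=\mu_i\sigma(u_i)\in V$. The coordinates of $\sigma(v)\otimes v$ are cubics through $o$, so (3.2.1) gives
$$\sum p_i\otimes u_i=0.$$
The $p_i$ span $V$, because no conic contains all the $u_i$. Thus the $p_i$ and the $l_i$ have the same linear relations, and $l_i\mapsto p_i$ identifies the space of linear forms with $V$.

The spinor $\sigma(u_i)$ is nonzero, is not pure, and is annihilated by $u_i$. By (1.2), $\gamma(\sigma(u_i))$ is a multiple of $u_i$, and by (3.2.2) it equals $t_iu_i$. Hence $\lambda_i\gamma(p_i)=u_i$, and
$$\sum\lambda_i\,p_i\otimes\gamma(p_i)=\sum p_i\otimes u_i=0.\qquad\square$$

## 4. Identification of $VSP(F,8)$

**4.1 Theorem.** *Let $f$ be general and let $V$ be as in (3.1). Then $U\mapsto\Gamma_U$ is an isomorphism from the variety $M$ of lines on $Y$ onto $VSP(F,8)$.*

*Proof.* By (0.2), the map $(l_1,\dots,l_8)\mapsto\sum l_i^3$ from $\mathbf C^{40}$ to $\mathbf C^{35}$ is dominant. So its fiber $Z$ over the general form $f$ has pure dimension 5. Since $f$ is not a sum of 7 cubes, every presentation by 8 cubes has nonzero coefficients and linearly independent summands. Hence $Z\to VSP(F,8)$ has finite fibers and dense image, and $\dim VSP(F,8)=5$.

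The tuples which span the space of linear forms, and whose Gale transform lies on no conic, form a dense open subset of $\mathbf C^{40}$. Its complement has dimension at most 39, so it meets the general fiber in dimension at most 4. Such tuples are therefore dense in $Z$. So far only the generality of $f$ has been used, and not the embedding $V\subset\Delta$.

Take such a tuple in $Z$, with Gale transform $u_1,\dots,u_8$. Apolarity says that $\sum l_i\otimes\gamma(l_i)=0$. By (3.0.1) there is a linear map $\kappa:\mathbf C^3\to W$ with $\gamma(l_i)=\kappa(u_i)$. The vectors $\gamma(l_i)$ are isotropic by (1.2), so the quadratic form $q\circ\kappa$ vanishes at all the $u_i$. It must be zero. Thus all the $\gamma(l_i)$ lie in one isotropic 3-space $U$.

Each $l_i$ is annihilated by the nonzero vector $\gamma(l_i)\in U$, so $l_i\in\Delta_U$. As the $l_i$ span $V$, we get $U\in M$. The scheme $\Gamma_U$ has length 8 and contains the eight points $[l_i]$, so it consists of these points.

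The image of the closed embedding (2.4) therefore contains $VSP(F,8)$. This image is smooth and connected of dimension 5, so the two coincide. $\square$

## 5. Index and degree

**5.1 Proposition.** *For admissible $V$, the 5-fold $M$ is Fano of index 1, and $(-K_M)^5=660$.*

*Proof.* By (1.4) and adjunction, $-K_M=6H-5c_1(L^*)=H$, which is ample.

On the universal line $\Phi$, the bundle $L^*$ has Chern roots $h$ and $k=H-h$. Put $I_j=\int_\Phi h^jk^{16-j}$. Since $[M]=c_2(L^*)^5$, and $h$ has degree 1 on the fibers of $\Phi\to G$,
$$(-K_M)^5=\int_\Phi h\,(h+k)^5(hk)^5=I_6+5I_7+10I_8+10I_9+5I_{10}+I_{11}.$$
A symmetric form of degree 16 in $h,k$ is pulled back from the 15-fold $G$, so it vanishes. This gives $I_{16-j}=-I_j$. Also $I_{11}=0$, because $\dim\mathbf S'=10$. Hence
$$(-K_M)^5=5I_9+4I_{10}.$$

We compute these two numbers with the Grassmann bundle $p:\Phi=Gr(3,B)\to\mathbf S'$. For any rank 5 bundle $B$ we have $p_*H^6=\deg Gr(3,5)=5$, and $p_*H^7$ is a universal multiple of $c_1(B^*)$. To find the multiple, let $B^*$ be a sum of five copies of a line bundle of class $\xi$. Then $H=H_0+3\xi$, with $H_0$ pulled back from $Gr(3,5)$, and
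$$p_*H^7=7\cdot5\cdot3\,\xi=21\,c_1(B^*).$$

In our case $c_1(B^*)=2h$. So $p_*k^6=5$ and $p_*k^7=42h-7\cdot5h=7h$. As $\mathbf S'$ has degree 12, we obtain $I_{10}=60$ and $I_9=84$, and
$$(-K_M)^5=5\cdot84+4\cdot60=660.$$
If $-K_M=rD$ in $\mathrm{Pic}(M)$ with $r>0$, then $r^5$ divides $660=2^2\cdot3\cdot5\cdot11$. So $r=1$. $\square$

Together, (4.1) and (5.1) prove Theorem 0.3, with $\mathbf P^{10}=\mathbf P(V^\perp)$.
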